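\documentclass[centertags]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\opt}{^{\mathrm{op}_2}}
\newcommand{\Ar}{\operatorname{Ar}}
\newcommand{\ArD}{\operatorname{ArD}}
\newcommand{\TwarD}{\operatorname{TwArD}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Q}{\operatorname{Q}}
\newcommand{\oS}{\operatorname{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\sAn}{\mathrm{sAn}}
\newcommand{\ssAn}{\mathrm{ssAn}}
\newcommand{\Cat}{\mathrm{Cat}_\infty}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\DSeg}{\mathrm{DSeg}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
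\newcommand{\M}{\mathcal M}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The span-squares adjunction from a single horn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Raptis and Steimle that the span
construction on double $\infty$-categories is left adjoint to a fully faithful
squares construction. The theorem rests on a comparison map from the diagonal of
a bisimplicial space to its $\oS$-construction. We show that this map has to be
tested on only one bisimplicial set, where it is the horn inclusion
$\Lambda^2_1\subset\Delta^2$. The same reduction yields the full faithfulness.
\end{abstract}
\maketitle

\section{Introduction}

A functor on a category of spans is meant to encode a covariant functor, a
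contravariant functor, and coherent base-change equivalences between the two.
Raptis and Steimle \cite{RS}, extending a theorem of Liu--Zheng \cite{LZ}, turned
this principle into an adjunction between $\infty$-categories and double
$\infty$-categories, and applied it to localizations and to algebraic $K$-theory.
The purpose of this note is to give a simpler proof of their adjunction.

We first recall the statement, writing ``category'' for ``$\infty$-category''.
A double category $\D\in\DSeg$, meaning a double Segal space, has a span category
$\Span(\D)$. Its generating morphisms are the diagrams
$d_0\leftarrow d_{01}\to d_1$ with a horizontal left leg and a vertical right leg,
and its relations come from the squares of $\D$ (see Section~\ref{sec:def}). In
the other direction, the commutative squares in a category $\C$ form a double
category $\Sq(\C)$. Let $(-)\opt$ denote reversal of the horizontal direction.

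\begin{theorem}[{Raptis--Steimle \cite[Theorem 1.1]{RS}}]\label{thm:main}
There is an adjunction
\[ \Span\colon \DSeg\rightleftarrows\Cat\colon \Sq(-)\opt \]
whose right adjoint $\Sq(-)\opt$ is fully faithful.
\end{theorem}

As in \cite{RS}, the main task is to show that, for every bisimplicial space $X$,
a natural map of simplicial spaces
\[ w_X\colon\delta(X)\to\oS(X) \]
from the diagonal to the $\oS$-construction induces an equivalence of associated
categories. The $n$-simplices of the two sides are corepresented by bisimplicial
sets $[n]\otimes[n]$ and $\ArD[n]$, so the Yoneda lemma reduces the problem to
these values of $X$. The case $X=\ArD[n]$ carries the combinatorial work in
\cite{RS} and \cite{LZ}.

Our observation is that $n=1$ is enough. The poset $[n]$ is a retract of the cube
$[1]^n$, and the functors $\ArD$, $\delta$ and $\oS$ all preserve products. Hence
$w_{\ArD[n]}$ is a retract of the $n$-th power of $w_{\ArD[1]}$, and the latter map
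is the horn inclusion $\Lambda^2_1\subset\Delta^2$. In the same way, the full
faithfulness of $\Sq$ reduces to an inspection of the counit at $[1]$.

\begin{remark}\label{rem:general}
We also obtain the variants in \cite[Remarks 1.2, 2.3 and 2.11]{RS}. In
Theorem~\ref{thm:main}, one may replace $\DSeg$ by any full subcategory of
bisimplicial spaces that contains the image of the right adjoint, so that Segal
conditions may be dropped or completeness conditions added. There is also a
version with Segal spaces in place of categories. The proof in
Section~\ref{sec:proof} treats these statements together.
\end{remark}

\subsection*{Relation to other work}
The results proved here are those of \cite{RS}. From that paper we also take the
reformulation in terms of $w$ and the idea of exploiting corepresentability. The
proof given there consists of an inductive spine decomposition of $\ArD[n]$
(Lemma~3.1), a Segal criterion for the $\oS$-construction (Corollary~3.2; for both
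see also Juran \cite{Jur}), an identification of $\oS(\ArD(\C))$ with the arrow
category (Lemma~3.3), a retraction constructed one square at a time (Lemma~4.1),
and a computation of three spaces of natural transformations. We replace the
first four steps by the retraction $[1]^n\to[n]$ and the computation of
$w_{\ArD[1]}$, and the last by one colimit formula. No induction or cell
attachment remains, and the reflection onto double Segal spaces is not used. Full
faithfulness already has a short proof in \cite[Proposition 2.1]{RS}, by a
homotopy built from the minimum function. Our argument for that part uses a
similar device and is of similar length.

For bisimplicial sets, the theorem on $w$ is due to Liu--Zheng
\cite[Theorem 1.4.26]{LZ}. They compute $w_{\ArD[n]}$ for all $n$ (our
Lemma~\ref{lem:horn} is the case $n=1$) and show that it is inner anodyne
\cite[Lemma 4.2]{LZ2}; we recover this in Remark~\ref{rem:anodyne}. Fisher
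\cite{Fis} has rederived several of their results by model-independent methods.
The weaker statement that $w$ is a weak homotopy equivalence is the comparison
between the diagonal and the Artin--Mazur codiagonal, see Cegarra--Remedios
\cite{CR} and Stevenson \cite{Ste}. Stevenson's proof also uses that $\ArD$ (the
total d\'ecalage) preserves products, for a different purpose.

Our tools are classical. Lemma~\ref{lem:test} is a form of the method of acyclic
models \cite{EM}, and it is well known that simplices are retracts of cubes.
Generating inner anodyne maps from $\Lambda^2_1\subset\Delta^2$ by products and
retracts goes back to Joyal, see \cite[Proposition 2.3.2.1]{Lur}. The contribution
of this note is the reduction of the theorem on $w$ to the single object
$\ArD[1]$.

\subsection*{Organization of the paper}
Section~\ref{sec:def} recalls the definitions and restates
Theorem~\ref{thm:main} in terms of two maps of simplicial spaces
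(Theorem~\ref{thm:maps}). Section~\ref{sec:T} contains two elementary facts about
$\ArD[1]$. Both theorems are proved in Section~\ref{sec:proof}.

\subsection*{Notations and conventions}
We write $\An$, $\sAn$ and $\ssAn$ for the categories of spaces, simplicial spaces
and bisimplicial spaces. Categories are regarded as complete Segal spaces, which
gives full subcategories $\Cat\subset\Seg\subset\sAn$ with reflections
\[ \cat\colon\sAn\to\Cat \qquad\text{and}\qquad L\colon\sAn\to\Seg. \]
Simplicial and bisimplicial sets are viewed as levelwise discrete objects, and
posets are identified with their nerves. For posets $P$ and $P'$ we define the
bisimplicial set $P\otimes P'$ by
$(P\otimes P')_{p,q}=\Hom([p],P)\times\Hom([q],P')$. Edges of bidegree $(1,0)$ are
called \emph{vertical}, and those of bidegree $(0,1)$ \emph{horizontal}. The full
subcategory $\DSeg\subset\ssAn$ consists of those $X$ for which all
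$X_{p,\bullet}$ and all $X_{\bullet,q}$ are Segal spaces.

A \emph{Segal equivalence} is a map $f$ in $\sAn$ that is inverted by $L$;
equivalently, $\Hom(f,Z)$ is an equivalence for every Segal space $Z$. Such a map
is also inverted by $\cat$. The inclusion $\Lambda^2_1\subset\Delta^2$ is a Segal
equivalence, by the Segal condition in degree $2$. Beyond the basic language of
$\infty$-categories, we use one result of Rezk \cite[Theorem 7.1]{Rez}:
\emph{if $Z$ is a Segal space, then so is the internal mapping object $Z^Y$, for
every $Y\in\sAn$.} It follows that
\begin{equation}\label{eq:closure}\tag{$*$}
\text{Segal equivalences are closed under colimits, retracts and finite products.}
\end{equation}
Indeed, the first two properties hold because $L$ is a left adjoint, and the third
because $\Hom(f\times Y,Z)\simeq\Hom(f,Z^Y)$. In particular, $L$ preserves finite
products.

\section{The diagonal and the span category}\label{sec:def}

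The definitions in this section are those of \cite[Section 2]{RS}.

\subsection{The diagonal and the squares construction}
The \emph{diagonal} $\delta\colon\ssAn\to\sAn$ is given by
\[ \delta(X)_n=X_{n,n}=\Hom_{\ssAn}([n]\otimes[n],X). \]
It preserves colimits and sends $[p]\otimes[q]$ to $[p]\times[q]$, so it has the
right adjoint
\[ \Sq\colon\sAn\to\ssAn,\qquad \Sq(Y)_{p,q}=\Hom_{\sAn}([p]\times[q],Y). \]
The counit $\varepsilon_Y\colon\delta\Sq(Y)\to Y$ is restriction along the
diagonals $[n]\to[n]\times[n]$. Both $\Sq(Y)_{p,\bullet}$ and $\Sq(Y)_{\bullet,p}$
are equivalent to $Y^{[p]}$, so $\Sq$ carries $\Seg$ into $\DSeg$.

\subsection{The span category}
The \emph{arrow double category} of a poset $P$ is the bisimplicial subset
$\ArD(P)\subset P\otimes P$ given by
\[ \ArD(P)_{p,q}=\Hom([p]\ast[q],P)
   =\{\,i_0\leq\dots\leq i_p\leq j_0\leq\dots\leq j_q \text{ in } P\,\}. \]
Its horizontal opposite is the \emph{twisted arrow double category}
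$\TwarD(P)=\ArD(P)\opt$. For $X\in\ssAn$, one defines simplicial spaces by
\[ \oS(X)_n=\Hom_{\ssAn}(\ArD[n],X),\qquad \Q(X)_n=\Hom_{\ssAn}(\TwarD[n],X), \]
so that $\Q(X)\simeq\oS(X\opt)$. The \emph{span category} of $X$ is
$\Span(X)=\cat(\Q(X))$.

\subsection{Restatement of Theorem \ref{thm:main}}
Restriction along the inclusions $\ArD[n]\subset[n]\otimes[n]$ defines a natural
transformation $w\colon\delta\to\oS$. Theorem~\ref{thm:main} is a formal
consequence of the following statement (compare
\cite[Theorem 2.10 and Proposition 2.1]{RS}).

\begin{theorem}\label{thm:maps}
The following maps are Segal equivalences:
\begin{enumerate}
\item $w_X\colon\delta(X)\to\oS(X)$, for every bisimplicial space $X$;
\item $\varepsilon_Y\colon\delta\Sq(Y)\to Y$, for every simplicial space $Y$.
\end{enumerate}
\end{theorem}

\section{The arrow double category of the interval}\label{sec:T}

Put $T=\ArD[1]$. In the poset $[1]$, the inequality $i_p\leq j_0$ holds exactly
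when $i_p=0$ or $j_0=1$. Therefore
\begin{equation}\label{eq:T}
T=(\{0\}\otimes[1])\cup([1]\otimes\{1\})\subset[1]\otimes[1]
\end{equation}
is a horizontal edge followed by a vertical edge:
\[
\begin{tikzcd}[sep=small]
(0,0)\ar[r] & (0,1)\ar[d]\\ & (1,1).
\end{tikzcd}
\]

\begin{lemma}\label{lem:retract}
The poset $[n]$ is a retract of $[1]^n$. The bisimplicial sets $\ArD[n]$ and
$[n]\otimes[n]$ are retracts of $T^n$ and $T^{2n}$, respectively.
\end{lemma}

\begin{proof}
The monotone map $[1]^n\to[n]$ that sums the coordinates has the monotone section
$k\mapsto(1,\dots,1,0,\dots,0)$, with $k$ ones. The functors $P\mapsto\ArD(P)$ and
$P\mapsto P\otimes P$ preserve products. So $\ArD[n]$ is a retract of $T^n$, and
$[n]\otimes[n]$ is a retract of $([1]\otimes[1])^n$. Finally, the two projections
of $[1]\otimes[1]$ retract $T$ onto the two edges in \eqref{eq:T}. The product of
these edges is isomorphic to $[1]\otimes[1]$, which is thus a retract of $T^2$.
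\end{proof}

\begin{lemma}\label{lem:horn}
The map $w_T$ is isomorphic to the inclusion $\Lambda^2_1\subset\Delta^2$.
\end{lemma}

\begin{proof}
Let $\varphi\colon\ArD[n]\to[1]\otimes[1]$ be a map, and write
$\varphi(i,i)=(f(i),g(i))$. For $i\leq j$, apply $\varphi$ to the horizontal edge
$(i,i)\to(i,j)$ and to the vertical edge $(i,j)\to(j,j)$. Horizontal edges of the
target keep the first coordinate fixed and vertical edges keep the second, so
\[ \varphi(i,j)=(f(i),g(j)),\qquad g(i)\leq g(j),\qquad f(i)\leq f(j). \]
Bisimplices of $[1]\otimes[1]$ are determined by their vertices. Hence $\varphi$
is the restriction of $f\otimes g$ for a unique monotone map
$(f,g)\colon[n]\to[1]\times[1]$. Such a restriction lands in $T$ if and only if
$f(i)\leq g(j)$ for all $i\leq j$, that is, if and only if $f\leq g$.

This description is natural in $[n]$, and identifies $\oS(T)$ with the subposet
$\{(0,0)<(0,1)<(1,1)\}$ of $[1]\times[1]$. By \eqref{eq:T}, the map $w_T$ becomes
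the inclusion of $\delta(T)=(\{0\}\times[1])\cup([1]\times\{1\})$, which is the
inner horn of this $2$-simplex.
\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

Both parts of Theorem~\ref{thm:maps} use the following principle.

\begin{lemma}\label{lem:test}
Let $\E$ be a locally small category with finite products, let $I\in\E$, and let
$u\colon F\to G$ be a natural transformation of functors $\E\to\sAn$. Suppose that
each of the functors $F(-)_n$ and $G(-)_n$ is corepresented by a retract of a
finite power of $I$. If $u_I$ is a Segal equivalence, then so is $u_X$ for every
$X\in\E$.
\end{lemma}

\begin{proof}
Let $\M\subset\E$ be the small full subcategory spanned by the corepresenting
objects. Being levelwise corepresentable, $F$ and $G$ preserve products. So for
$B\in\M$, the map $u_B$ is a retract of some $u_{I^k}\simeq(u_I)^k$, and it is a
Segal equivalence by \eqref{eq:closure}.

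Now let $X\in\E$. The presheaf $\Hom_\E(-,X)$ on $\M$ is the colimit of the
representable presheaves over it \cite[Lemma 5.1.5.3]{Lur}. In other words, for
each $A\in\M$, composition gives an equivalence
\[ \colim_{(B\to X)\in\M_{/X}}\Hom_\E(A,B)\xrightarrow{\ \simeq\ }\Hom_\E(A,X). \]
Taking for $A$ the objects that corepresent $F(-)_n$ and $G(-)_n$, we see that the
canonical maps $\colim F(B)\to F(X)$ and $\colim G(B)\to G(X)$ are equivalences in
each simplicial degree. Thus $u_X$ is the colimit over $\M_{/X}$ of the maps
$u_B$, and it is a Segal equivalence by \eqref{eq:closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:maps}]
(1) The functors $\delta(-)_n$ and $\oS(-)_n$ are corepresented by
$[n]\otimes[n]$ and $\ArD[n]$. By Lemmas~\ref{lem:retract} and~\ref{lem:horn}, we
may apply Lemma~\ref{lem:test} to $w$, with $\E=\ssAn$ and $I=T$.

(2) The source and target of $\varepsilon$ are corepresented in degree $n$ by
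$[n]\times[n]$ and $[n]$, which are retracts of powers of $[1]$. By
Lemma~\ref{lem:test}, with $\E=\sAn$ and $I=[1]$, it suffices to treat $Y=[1]$.

Let $K=\delta\Sq[1]$ be the simplicial set whose $n$-simplices are the monotone
maps $x\colon[n]\times[n]\to[1]$, and let $Z=LK$. We must show that the map
$Z\to[1]$ induced by $\varepsilon$ is an equivalence. Evaluation in degree $0$
inverts Segal equivalences, because its right adjoint
$A\mapsto([n]\mapsto A^{n+1})$ takes values in Segal spaces. So
$Z_0\simeq K_0=\{0,1\}$, and it remains to compare mapping spaces.

Define simplicial maps $h,h'\colon K\times[1]\to K$ on $n$-simplices
$(x,\alpha)$, where $\alpha\colon[n]\to[1]$, by
\[ h(x,\alpha)(i,j)=\min\{x(i,j),\alpha(i)\},\qquad
   h'(x,\alpha)(i,j)=\max\{x(i,j),\alpha(i)\}. \]
The homotopy $h$ runs from the constant map at $0$ to the identity, and it is
constant on $\{0\}\times[1]$. Since $L$ preserves products, $h$ induces a natural
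transformation $Z\times[1]\to Z$ with components $h_y\colon 0\to y$ and
$h_0=\id_0$. Its naturality squares give paths
$f\simeq f\circ h_0\simeq h_y\circ\id_0\simeq h_y$, naturally in $f\in Z(0,y)$.
Hence $Z(0,y)$ is contractible for $y=0,1$. Dually, $h'$ runs from the identity to
the constant map at $1$ and is constant on $\{1\}\times[1]$, so $Z(y,1)$ is
contractible. The remaining space $Z(1,0)$ is empty, because $[1]$ has no morphism
$1\to0$. Thus $Z\to[1]$ is an equivalence in degrees $0$ and $1$, and so in all
degrees by the Segal condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Remark \ref{rem:general}]
Let $X$ be a bisimplicial space and $Z$ a Segal space. By
Theorem~\ref{thm:maps}(1), applied to $X\opt$, and the adjunction
$\delta\dashv\Sq$, there are natural equivalences
\[ \Hom(\Q(X),Z)\simeq\Hom(\oS(X\opt),Z)\simeq\Hom(\delta(X\opt),Z)
   \simeq\Hom(X,\Sq(Z)\opt). \]
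The left-hand term is $\Hom_{\Seg}(L\Q(X),Z)$, and it is $\Hom_{\Cat}(\Span(X),Z)$
if $Z$ is a category. So both $L\Q\colon\ssAn\to\Seg$ and
$\Span\colon\ssAn\to\Cat$ have the right adjoint $\Sq(-)\opt$. These adjunctions
restrict to any full subcategory of $\ssAn$ containing the image of the right
adjoint, and in particular to $\DSeg$.

For Segal spaces $Y$ and $Z$, the composite
\[ \Hom(Y,Z)\xrightarrow{\ \Sq\ }\Hom(\Sq(Y),\Sq(Z))\simeq\Hom(\delta\Sq(Y),Z) \]
is precomposition with $\varepsilon_Y$, which is an equivalence by
Theorem~\ref{thm:maps}(2). Hence $\Sq$ is fully faithful on $\Seg$, and thus on
$\Cat$. The same holds for $\Sq(-)\opt$, since $(-)\opt$ is an autoequivalence of
$\ssAn$.
\end{proof}

\begin{remark}\label{rem:anodyne}
The retraction also gives the inner anodyne lemma of Liu--Zheng. For a poset $P$,
the simplicial set $\delta\ArD(P)$ is contained in the nerve of the arrow poset
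$\Ar(P)=\Fun([1],P)$. This inclusion is natural in $P$, and both sides preserve
products. So $\delta\ArD[n]\subset\Ar[n]$ is a retract of
$(\Lambda^2_1)^n\subset(\Delta^2)^n$. It is therefore inner anodyne, since the
product of an inner anodyne map with any simplicial set is inner anodyne
\cite[Corollary 2.3.2.4]{Lur}.
\end{remark}

\end{document}
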